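# Causal bounds on nonlinear perturbations in bouncing cosmologies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the transfer of vacuum fluctuations from an ekpyrotic collapse through a bounce whose dynamics is arbitrary, apart from having a finite comoving range $R$. The incoming fluctuations are treated as a Gaussian random field. The bounce may be non-adiabatic, stochastic and fully nonlinear, and no gradient expansion is made. In the ekpyrotic limit we prove that an outgoing curvature perturbation of variance $\sigma^2$ has power spectrum $\mathcal P(k)\le\sigma^2\max\{(kR)^2/2,\,33(kR)^3\}$ for $kR<1$, where the coefficient $1/2$ is optimal. We give the corresponding bound for every equation of state $w>1$. As a consequence, scale invariance over a window $k_1\le k\le k_2$ requires either $k_1R\gtrsim0.1$ or a variance exponentially large in $k_2/k_1$. Explicit transfer functions show that neither alternative can be dropped.

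## I. Introduction

The primordial density perturbation is usually attributed to inflation, but it might instead have originated in a collapse before the hot big bang. In the ekpyrotic model [1] the growing mode of the Bardeen potential $\Psi$ acquires an almost scale-invariant spectrum, while the curvature perturbation $\zeta$ is steeply blue [2]. Whether a single field can account for the observations therefore depends on the bounce, where the field equations are unknown. Some prescriptions pass the spectrum of $\Psi$ to the dominant mode of the expanding phase [3,4].

One way to decide the question is to expand in gradients. Cardoso and Wands [5] derived a long-wavelength equation valid in generalised gravity and found no such transfer for linear adiabatic perturbations. They left open the possibility of a non-adiabatic source. Bozza [6] treated linear perturbations in a bounce governed by a single scale. He showed that transfer needs a pressure perturbation proportional to $\Psi$ itself, and asked whether new physics could supply one.

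The most general argument that we know is that of Creminelli, Nicolis and Zaldarriaga [7]. They observed that long modes have a tiny local effect at the end of the collapse. The spectrum then stays blue, even nonlinearly, provided that the bounce is insensitive to this effect. They identified two possible exceptions: a very slow bounce, and one that amplifies the local effect enormously. Later work has followed perturbations through particular models [8,9] and classified nonlinear matching rules that contain no spatial derivatives [10]. None of this bounds what a strongly amplifying bounce can do, and it has also been proposed that the bounce itself makes the spectrum scale-invariant [11].

Here we replace adiabaticity, linearity, insensitivity and the gradient expansion by one condition: the outgoing geometry at a point depends only on the incoming geometry within a comoving distance $R$. For Gaussian incoming fluctuations we show that the growing mode of $\Psi$ is transferred only with a factor $k^2$, Eq. (7). We then derive an explicit bound on the full nonlinear spectrum, Eq. (13), and from it a lower bound on the range of any bounce that produces scale invariance, Eq. (18). The last result shows that the two exceptions of Ref. [7] are the only ones in this setting, and says how extreme they must be.

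We close by comparing these bounds with other uses of causality in cosmology. The estimates on Bessel functions are collected in an Appendix.

## II. Generalised bound on the perturbations

We take the collapse to be described by general relativity with a canonical scalar field. The flat background has $a\propto(-\eta)^q$ in conformal time, where $q=2/(1+3w)$ and $w>1$, so that $0<q<1/2$. The comoving curvature perturbation and the Bardeen potential obey [12]

$$
\zeta''+\frac{2q}{\eta}\zeta'+k^2\zeta=0,\qquad k^2\Psi=\frac{1+q}{\eta}\,\zeta' . \tag{1}
$$

Write $\nu=\frac12-q$ and $\Lambda_\mu(z)=\Gamma(\mu+1)(2/z)^\mu J_\mu(z)$. The solution on all scales is

$$
\zeta=D\,\Lambda_{-\nu}(k\eta)+k^2S\,(-\eta)^{2\nu}\Lambda_\nu(k\eta), \tag{2}
$$

$$
\frac{\Psi}{1+q}=-\frac{D}{1+2q}\,\Lambda_{1-\nu}(k\eta)+2\nu S\,(-\eta)^{-1-2q}\Lambda_{\nu-1}(k\eta). \tag{3}
$$

Thus $D(\mathbf x)$ is the amplitude of the constant mode and $S(\mathbf x)$ that of the growing mode of $\Psi$.

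We define the spectral density of a field by $\langle X(0)X(\mathbf x)\rangle=\int p(\mathbf k)e^{i\mathbf k\cdot\mathbf x}d^3k$, and its power spectrum by $\mathcal P=4\pi k^3p$. The vacuum mode is proportional to $(-\eta)^\nu(J_{-\nu}-e^{-i\pi\nu}J_\nu)(-k\eta)$. After constant rescalings, the symmetrised spectral matrix of the pair $(D,k^2S)$ is therefore

$$
\begin{pmatrix}k^{2q-1}&-s\\-s&k^{1-2q}\end{pmatrix},\qquad s=\sin\pi q . \tag{4}
$$

This gives $\mathcal P_D\propto k^{2+2q}$ and $\mathcal P_S\propto k^{-2q}$. We include $q=0$, the ekpyrotic limit $w\to\infty$, and we write

$$
\lambda=\frac{1+s}{1-s},
$$

which equals one in that limit.

Gravitational waves $h_{ij}$ have the form (2), with amplitudes $(U_{ij},V_{ij})$ in place of $(D,k^2S)$. Their spectral matrix is (4) times the transverse-traceless projector. We also allow finitely many independent scalars $\chi_a$ with $p=k^{2\alpha_a-1}$ and $\alpha_a\ge q$. These include white noise, which can represent randomness in the bounce.

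Consider a comoving slice $\eta=\eta_-$ at the end of the collapse, and let $\mathcal H=a'/a$. Its metric is given by $\zeta$ and $h_{ij}$. The lapse perturbation is $\zeta'/\mathcal H\propto\nabla^2\Psi$. The shift potential is $-(\zeta+\Psi)/\mathcal H$, and only its second derivatives enter the extrinsic curvature. The Cauchy data therefore contain $\Psi$ only through $\partial_i\partial_j\Psi$, as noted in Ref. [7].

We will use the Paley–Wiener–Schwartz theorem in the following form. An even entire function of $k$, of exponential type $L$ and polynomially bounded on the real axis, is the Fourier transform of a distribution supported in $|\mathbf x|\le L$. This applies to the Bessel factors in (2) and (3), with $L=|\eta_-|$. Hence the Cauchy data in a ball are determined by the fields

$$
D,\quad \partial_i\partial_jS,\quad U_{ij},\quad V_{ij},\quad \chi_a \tag{5}
$$

in a ball whose radius is larger by $|\eta_-|$.

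We can now state our assumptions.

1. The fields (5) form a classical Gaussian random field with the spectra given above.
2. The outgoing field $Z(\mathbf x)$ is a scalar of *range* $R$. This means that $Z(0)$ is a rotation-invariant measurable function of the fields (5) in $|\mathbf x|<R'$, for every $R'>R$, and that $Z(\mathbf x)$ is the same function of the translated fields.

We subtract the mean of $Z$ and suppose that its variance $\sigma^2=\int\mathcal P\,dk/k$ is finite. Our bounds are continuous in $R$, so we will not distinguish $R'$ from $R$.

The main example is the nonlinear curvature perturbation $Z=\frac16\ln\det\gamma_{ij}$ [13]. Here $\gamma_{ij}$ is the metric of a uniform-density slice after the bounce, in coordinates carried from $\eta_-$ along a locally defined family of worldlines. Assumption 2 is then the statement that the evolution is covariant and has a bounded domain of dependence. The range is the sum of $|\eta_-|$, the greatest comoving distance a signal can travel between the slices, and the radius of any smoothing applied to $Z$. No field equations for the bounce are needed.

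To describe a general $Z$, first take a linear observable, obtained by smearing the fields (5) with test functions supported in $|\mathbf x|<R$. Multiplying their Fourier transforms by a square root of the spectral matrix gives a vector-valued function $u(\mathbf k)$ with $p=|u|^2$. Let $H$ be the closed complex span of these functions in $L^2(d^3k)$.

By the Wiener–Itô theorem [14], the square-integrable functions of a Gaussian family form the symmetric Fock space over its linear span, and translations act separately on each tensor factor. Thus $Z=\sum_{n\ge1}Z_n$, where different terms are uncorrelated at all separations and

$$
\langle Z_n(0)Z_n(\mathbf x)\rangle=\int|u_n(\mathbf k_1,\dots,\mathbf k_n)|^2\,e^{i(\mathbf k_1+\dots+\mathbf k_n)\cdot\mathbf x}\prod_j d^3k_j,\qquad u_n\in H^{\otimes n}. \tag{6}
$$

This expansion involves no small parameter, and it converges in mean square for every $Z$ of finite variance. We write $\sigma_n^2=\|u_n\|^2$ and $\sigma_{\rm nl}^2=\sum_{n\ge2}\sigma_n^2$, so that $\sigma^2=\sigma_1^2+\sigma_{\rm nl}^2$.

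### A. Linear part

The term $Z_1(0)$ is a rotation-invariant limit of smeared observables. By averaging over rotations we may take these observables to be invariant too. An invariant tensor test function has transform $b_1\delta_{ij}+b_2k_ik_j$. Its transverse-traceless part vanishes, and its contraction with $k_ik_j$ is an even entire function of $k$ that vanishes at $k=0$. Each such observable therefore has the form

$$
Z_1=A(k)\,D+k^2B(k)\,S+\sum_aC_a(k)\,\chi_a, \tag{7}
$$

where $A$, $B$ and $C_a$ are even entire functions of exponential type at most $R$. By (4), its spectrum lies between $(1-s)\Sigma$ and $(1+s)\Sigma$, where

$$
\Sigma(k)=4\pi\Big[k^{2+2q}|A|^2+k^{4-2q}|B|^2+\sum_ak^{2+2\alpha_a}|C_a|^2\Big]. \tag{8}
$$

Mean-square convergence thus implies convergence of $A$, $B$ and $C_a$ in the complete spaces $E_q$, $E_{1-q}$ and $E_{\alpha_a}$ of Appendix A. Equation (7) therefore holds for $Z_1$ itself. **The mode $S$ is transferred only with a factor $k^2$**, whether or not the bounce is adiabatic.

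In a linear theory the same conclusion holds for the usual gauge-invariant $\zeta$. The scalar part of the outgoing metric perturbation is proportional to $\zeta\delta_{ij}+\partial_i\partial_jE$. Its $11$ component, with $\mathbf k$ along the third axis, isolates $\zeta$ and shows that it has the form (7).

All the indices $q$, $1-q$ and $\alpha_a$ are at least $q$. Applying Eqs. (A2) and (A3) to each term of (8), and using $\sigma_1^2\ge(1-s)\int\Sigma\,dk/k$, we find for $kR<1$

$$
\mathcal P_1(k)\le\lambda\,c_q\,\sigma_1^2\,(kR)^{2+2q},\qquad c_q=\frac{1}{2^{2q+1}\Gamma(q+1)\Gamma(q+2)}\le\frac12 . \tag{9}
$$

### B. Nonlinear part

We show in Appendix A that every $u\in H$, invariant or not, obeys

$$
|u(\mathbf k)|^2\le K(k)\,\|u\|^2,\qquad K(k)=\frac{\lambda R^3}{4\pi}\left(\frac{5}{kR}+\frac13\right). \tag{10}
$$

Evaluation at $\mathbf k\neq0$ is thus an operator on $H$ of norm at most $\sqrt{K(k)}$. Operator norms multiply under tensor products. For $n\ge2$ we therefore have, almost everywhere,

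$$
|u_n|^2\le K(k_1)\int|u_n|^2d^3k_1,\qquad |u_n|^2\le K(k_1)K(k_2)\int|u_n|^2d^3k_1\,d^3k_2 . \tag{11}
$$

Let $\Omega$ be a measurable set of wavevectors with volume $|\Omega|$. By (6), the variance that $Z_n$ carries in $\Omega$ is the integral of $|u_n|^2$ over $\mathbf k_1+\dots+\mathbf k_n\in\Omega$. Fix $k_0>0$ and cover this domain by three regions.

Where $k_1>k_0$, we use the first inequality in (11) and $K(k_1)\le K(k_0)$. At fixed values of the other arguments, $\mathbf k_1$ runs over a translate of $\Omega$. The contribution is therefore at most $|\Omega|K(k_0)\sigma_n^2$. The region $k_2>k_0$ obeys the same bound.

Where $k_1,k_2\le k_0$, we use the second inequality. Let $K_<$ be $K$ restricted to $k\le k_0$. The integral over $\mathbf k_1$ and $\mathbf k_2$ is that of the convolution $K_<*K_<$ over a translate of $\Omega$. By the Cauchy–Schwarz inequality, this convolution is nowhere larger than $\int K_<^2\,d^3k$.

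Since $\Omega$ is arbitrary, $Z_n$ has a bounded spectral density. With $y=k_0R$,

$$
\frac{p_n}{\sigma_n^2}\le2K(k_0)+\int K_<^2\,d^3k\le\frac{\lambda^2R^3}{4\pi}\left(\frac{10}{y}+\frac23+25y+\frac53y^2+\frac{y^3}{27}\right). \tag{12}
$$

At $y=3/5$ the bracket is less than $33$. The bound is independent of $n$, so we can sum over all orders. Adding (9), we obtain our main result: **under assumptions 1 and 2, for almost every $k<1/R$,**

$$
\boxed{\;\mathcal P(k)\le\lambda\,c_q\,\sigma_1^2\,(kR)^{2+2q}+33\,\lambda^2\,\sigma_{\rm nl}^2\,(kR)^3\;} \tag{13}
$$

In particular,

$$
\mathcal P(k)\le\beta(kR)\,\sigma^2,\qquad\beta(x)=\max\left\{\tfrac12\lambda x^2,\ 33\lambda^2x^3\right\}. \tag{14}
$$

Rotation invariance was used only for the linear part. Without it, Eq. (10) replaces the first term of (13) by $\lambda\sigma_1^2[5(kR)^2+(kR)^3/3]$. In that form the bound applies to each component of the outgoing metric, and so also constrains gravitational waves.

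The condition of finite range can be relaxed. For a scalar $Z$ of any range, let $Z_R$ be its conditional expectation given the fields (5) within distance $R$, and let $\Delta_R^2=\langle(Z-Z_R)^2\rangle$. Then $Z_R$ has range $R$ and variance at most $\sigma^2$. Since $\beta(tx)\le t^2\beta(x)$ for $t\le1$, the triangle inequality gives, for $\kappa R<1$,

$$
\left(\int_0^\kappa\mathcal P\,\frac{dk}{k}\right)^{1/2}\le\sigma\sqrt{\beta(\kappa R)/2}+\Delta_R . \tag{15}
$$

Any excess of large-scale power must therefore be supplied by a dependence on distant data of at least that size.

### C. General relativity limit

Take $Z=\Lambda_{q+1}(kR)\,D$. Using $\int_0^\infty J_\mu^2\,dt/t=1/(2\mu)$, we find

$$
\mathcal P=2(q+1)J_{q+1}^2(kR)\,\sigma^2\simeq c_q\,(kR)^{2+2q}\sigma^2\qquad(kR\to0). \tag{16}
$$

So the first exponent in (13) is optimal. Its coefficient is optimal to within the factor $\lambda$, and exactly optimal in the ekpyrotic limit. The second exponent is attained by the square of a smeared field, whose spectral density is positive at $k=0$.

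The extremal case has a simple realisation. Suppose that an instantaneous bounce passes $D$ to the constant mode, as in Ref. [5], and excites no decaying mode. Let a canonical scalar then drive an expansion with $a\propto\eta^{q+3/2}$. By Eq. (2), the curvature perturbation at $\eta=R$ is exactly $\Lambda_{q+1}(kR)D$. For $q=0$ this expansion has $w=1/9$. At fixed range and variance, no nonlinear bounce produces more power than this as $k\to0$.

## III. Application to a scale-invariant spectrum

Equation (14) limits the amplitude of the spectrum. We obtain a much stronger restriction by also using its shape. Suppose that

$$
\mathcal P_*\le\mathcal P(k)\le2\mathcal P_*\quad\text{for }k_1\le k\le k_2,\qquad\sigma^2\le M\mathcal P_*, \tag{17}
$$

with $0<k_1<k_2$, $\mathcal P_*>0$ and $M\ge1$. Nothing else is assumed outside the window. **We will show that**

$$
\boxed{\;k_1R\ \ge\ \frac{1}{10\lambda}-\frac{k_1}{2k_2}\ln(4M)\;} \tag{18}
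$$

The idea is to remove the small-scale power with a filter that adds little to the range. We take

$$
h(k)=\frac{\sin kL_1}{kL_1}\;\frac{\cos\big(L_2\sqrt{k^2-k_2^2}\,\big)}{\cosh k_2L_2},\qquad L_1=\frac{1}{40\lambda k_1},\qquad L_2=\frac{\ln(4M)}{2k_2}. \tag{19}
$$

The second factor is the van der Maas function of antenna theory [15]. For real $k$ we have $|h|\le\min\{1,1/(kL_1)\}$, and $h^2\le1/M$ when $k\ge k_2$.

The function $h$ is even and entire of type $L_1+L_2$, so its kernel is supported in a ball of that radius. Mollifying the kernel and taking the mean-square limit shows that the filtered field has range $\tilde R=R+L_1+L_2$. Its spectrum is $h^2\mathcal P$, and we call its variance $v$.

Suppose that (18) fails. Then $k_1(R+L_2)<1/(10\lambda)$, and so $k_1\tilde R<1/(8\lambda)$. It follows that

$$
\beta_1\equiv\beta(k_1\tilde R)\le\frac{33}{512\lambda}.
$$

We split the integral for $v$ at $k_1$ and $k_2$. Below $k_1$, Eq. (14) for the filtered field gives $h^2\mathcal P\le(k/k_1)^2\beta_1v$. In the window we use $\mathcal P\le2\mathcal P_*$, and above it we use $h^2\le1/M$. Thus

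$$
v\le\tfrac12\beta_1v+2\mathcal P_*\left[\ln(40\lambda)+\tfrac12\right]+\mathcal P_* . \tag{20}
$$

Since $2\ln(40\lambda)+2\le9.38\lambda$, we have $v\le9.7\lambda\mathcal P_*$. Applying (14) once more, as $k$ decreases to $k_1$, gives

$$
h(k_1)^2\le\beta_1v/\mathcal P_*<0.63 .
$$

On the other hand, the logarithmic derivative of $\cosh$ is at most one, and $k_2-\sqrt{k_2^2-k_1^2}\le k_1$. The second factor of $h(k_1)$ is therefore at least $e^{-k_1L_2}>e^{-0.1}$. The first factor exceeds $0.999$, so $h(k_1)^2>0.81$. This contradiction proves (18).

The observed spectrum has $\mathcal P_*\simeq2\times10^{-9}$ and is nearly flat over about three decades. Take $k_2/k_1=10^3$ and $w\to\infty$. If $\sigma^2\le1$, then (18) gives $k_1R>0.088$. Conversely, $k_1R\le0.01$ requires $M>10^{77}$. For comparison, a bounce that ends before nucleosynthesis, with a range of a few Hubble lengths, has $k_1R\lesssim10^{-6}$ on microwave background scales.

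Both alternatives in (18) occur within our assumptions. Set $q=0$ and $x=4k/k_1$, and in (7) choose

$$
kA=\sin x,\qquad k^2B=\frac{\sin x}{x}-\cos x,\qquad\frac{\mathcal P}{4\pi}=1-\frac{\sin2x}{x}+\frac{\sin^2x}{x^2}. \tag{21}
$$

For $k\ge k_1$ the last expression lies between $3/4$ and $21/16$. Multiplying $A$ and $B$ by $\sin(kL)/(kL)$, with $L=0.1/k_2$, gives a field that obeys (17) with $k_1R\le4.1$ and $M=O(1+\ln(k_2/k_1))$. The threshold for $k_1R$ is therefore correct up to a numerical factor.

A delta-function term in the mode equation, the mechanism proposed in Ref. [11], similarly contributes $A\propto\sin(kR)/k$ after a time $R$. The resulting spectrum is flat on average, but only for $kR\gtrsim1$.

For the second alternative, take any $R\le1/k_2$ and let $n=\lceil24k_2/k_1\rceil$. Replace the first two functions in (21) by their Taylor polynomials of degree $n$ in $x$. Their coefficients are bounded by $1/j!$, so the error in the window is below $2^{-n}$, and each polynomial is bounded by $e^n\max\{1,x/n\}^n$.

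Now multiply both polynomials by $(\sin z/z)^{n+1}$, where $z=kR/(n+1)$. This changes $\mathcal P$ in the window by less than two per cent and gives a field of range $R$. The products are bounded by $(5e/k_1R)^n\min\{1,1/z\}$, and they remain $O(x)$ at small $x$. Hence (17) holds with

$$
\ln M=O\!\left(\frac{k_2}{k_1}\ln\frac{e}{k_1R}\right). \tag{22}
$$

A short bounce can thus imitate scale invariance, and (18) gives the required $\ln M$ up to a logarithmic factor. These two examples are transfer functions, and we do not claim that they follow from an action.

## IV. Conclusions

We have bounded the spectrum that can emerge from an ekpyrotic collapse using only the range of the bounce and the variance it produces.

The matching rule of Ref. [5] for the constant mode is the $k\to0$ limit of Eq. (7) with $A(0)=1$. We have found that the absence of mixing needs neither adiabaticity nor linearity. An unsuppressed transfer of $S$, of the kind obtained in Ref. [4] and left open in Refs. [5,6], cannot come from any bounce of finite range in the geometrical data. Equations (13) and (18) go further by controlling all orders in gradients and in amplitude, without the insensitivity assumed in Ref. [7].

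Several of our ingredients are familiar. Causality has long been used to fix the infrared slope of a spectrum [16], and the Paley–Wiener theorem has been applied to cosmological response functions [17,18]. The appearance of a linear term plus white noise on large scales is known from local galaxy bias [19]. The Gaussian expansion (6) underlies classical results on maximal correlation and on limit theorems [20]. The infrared effect of nonlinear mode coupling on $\zeta$ has recently been studied in perturbation theory [21]. What we add is a non-perturbative inequality at finite $k$, with explicit constants that do not depend on the dynamics. An exponential cost in the width of the window, similar to that in (18), was found in Ref. [22] for the energy density, using the quadratic action in an expanding universe.

Our assumptions also mark the limits of the result. For a linear bounce the symmetrised correlators give the exact quantum spectrum, but for a nonlinear bounce we have treated the fluctuations classically. We have described the collapse by linear theory. Nonlocal corrections to the incoming data, fluctuations of the light cone beyond $R$, and instantaneous modes in the bounce are covered only through $\Delta_R$ in Eq. (15). A second field whose local fluctuations are already scale-invariant, as in the entropic mechanism [23], violates assumption 1.

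Within these limits, scale invariance after a single-field ekpyrotic collapse requires a bounce whose range approaches the largest observed scales, or else an exponentially large variance.

## Appendix A: Pointwise bounds for local observables

For $\alpha\ge0$, let $E_\alpha$ be the space of even entire functions of exponential type at most $R$ for which $\|F\|_\alpha^2=\int_0^\infty|F|^2k^{2\alpha+1}dk$ is finite. The Paley–Wiener theorem for the Hankel transform [24] states that

$$
k^\alpha F(k)=\int_0^Rf(r)J_\alpha(kr)\,r\,dr \tag{A1}
$$

defines a unitary map from $L^2((0,R),r\,dr)$ onto $E_\alpha$. Hence $E_\alpha$ is complete, and the Cauchy–Schwarz inequality gives

$$
k^{2\alpha+2}|F(k)|^2\le b_\alpha(kR)\,\|F\|_\alpha^2,\qquad b_\alpha(x)=\int_0^xtJ_\alpha^2(t)\,dt . \tag{A2}
$$

With $c_\alpha$ defined as in (9), the inequality $|J_\alpha(t)|\le(t/2)^\alpha/\Gamma(\alpha+1)$ implies

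$$
b_\alpha(x)\le c_\alpha x^{2\alpha+2}\le c_q\,x^{2q+2}\qquad(\alpha\ge q,\ x\le1). \tag{A3}
$$

The second step holds because $-d\ln c_\alpha/d\alpha\ge\ln4+1-2\gamma_E>0$, where $\gamma_E$ is Euler's constant.

We now prove (10). Let $g(\mathbf k)$ be the Fourier transform of a vector-valued test function supported in $|\mathbf x|<R$. Suppose that $g$ vanishes at the origin to order at least $m$, where $0\le m\le3$, and consider

$$
p(\mathbf k)=k^{2\alpha-1-2m}|g(\mathbf k)|^2,\qquad\alpha\ge0 . \tag{A4}
$$

Replacing $g$ by $\mathbf k\otimes g$ raises $m$ by one and leaves $p$ unchanged, so we may take $m=3$.

Expand $g$ in spherical harmonics $Y_{\ell\mu}$. Each coefficient is entire in $k$, of type at most $R$ and of parity $(-1)^\ell$. It vanishes to order at least $\max\{\ell,3\}$, since a homogeneous polynomial of degree below $\ell$ has no component along $Y_{\ell\mu}$. We can therefore write it as $k^{m_\ell}F_{\ell\mu}(k)$ with $F_{\ell\mu}$ even and entire. Here $m_0=m_2=4$, $m_1=3$, and $m_\ell=\ell$ for $\ell\ge3$. Setting $\alpha_\ell=\alpha+m_\ell-3$, we have

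$$
\int p\,d^3k=\sum_{\ell,\mu}\|F_{\ell\mu}\|_{\alpha_\ell}^2,\qquad k^3p=\Big|\sum_{\ell,\mu}k^{\alpha_\ell+1}F_{\ell\mu}Y_{\ell\mu}\Big|^2 .
$$

We apply (A2), the Cauchy–Schwarz inequality and the identity $\sum_\mu|Y_{\ell\mu}|^2=(2\ell+1)/4\pi$. This gives

$$
4\pi k^3p(\mathbf k)\le\left(\int_0^{kR}t\,T(t)\,dt\right)\int p\,d^3k,\qquad T=10J_\alpha^2+6J_{\alpha+1}^2+\sum_{j\ge1}(2j+7)J_{\alpha+j}^2 . \tag{A5}
$$

To bound $T$, let $N=J_\alpha^2+2\sum_{j\ge1}J_{\alpha+j}^2$. The Bessel recurrence relations give

$$
\frac{d}{dt}\left(J_\rho^2+J_{\rho+1}^2\right)=\frac2t\left[\rho J_\rho^2-(\rho+1)J_{\rho+1}^2\right].
$$

Summing over $\rho=\alpha,\alpha+1,\dots$, we find $dN/dt=2\alpha J_\alpha^2/t$. For $\alpha=0$ this gives $N=1$. For $\alpha>0$ it gives $N\le2\alpha\int_0^\infty J_\alpha^2\,dt/t=1$. We also have

$$
2\rho J_\rho^2=tJ_\rho(J_{\rho-1}+J_{\rho+1})\le t\left(J_\rho^2+\tfrac12J_{\rho-1}^2+\tfrac12J_{\rho+1}^2\right),
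$$

so that $\sum_{j\ge1}2jJ_{\alpha+j}^2\le tN$. Therefore $T\le(10+t)N\le10+t$, and (A5) becomes

$$
p(\mathbf k)\le\frac{R^3}{4\pi}\left(\frac5{kR}+\frac13\right)\int p\,d^3k . \tag{A6}
$$

It remains to check that each field in (5), smeared with a test function whose transform is $f$, has a spectral density of the form (A4).

- For $D$ and $\chi_a$, take $g=f$ and $m=0$, with $\alpha=q$ and $\alpha=\alpha_a$ respectively.
- For $\partial_i\partial_jS$, take $g=k_ik_jf_{ij}$, $m=2$ and $\alpha=1-q$.
- For $U_{ij}$ and $V_{ij}$ the density is $k^{2\alpha-1}|\Pi f|^2$, with $\alpha=q$ and $\alpha=1-q$ respectively. Here $\Pi f=\theta f\theta-\frac12\theta\,\mathrm{tr}(\theta f)$ and $\theta_{ij}=\delta_{ij}-k_ik_j/k^2$. Take $g=k^2\,\mathbf k\times\Pi f$, with the cross product acting on the first index. The cross product absorbs the left factor $\theta$, so $g$ is a homogeneous cubic polynomial in $\mathbf k$ applied to $f$. Since $|g|^2=k^6|\Pi f|^2$, this is the case $m=3$.

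The sum $p_0$ of these densities also obeys (A6). By (4), including the cross-correlations gives a density $|u|^2$ between $(1-s)p_0$ and $(1+s)p_0$. This proves (10) for complex test functions, and the inequality extends by continuity to all of $H$.
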